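\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\exc}{\mathbf e}
\newcommand{\ee}{\mathfrak e}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ilip}{\mathrm{Lip}_{\W}}
\newcommand{\shaus}{\mathscr S^{Q-1}}
\newcommand{\leb}{\mathscr L^{n-1}}
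\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\textit{#1}.}
\allowdisplaybreaks

\begin{document}

\title[Lipschitz approximation in step $2$]{Lipschitz approximation of finite perimeter boundaries in all Carnot groups of step $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an intrinsic Lipschitz approximation theorem for every set of finite perimeter in every Carnot group of step~$2$, with sharp dependence on the slope. The group need not be plentiful, and neither minimality nor small excess is assumed. For almost minimizers, the error is bounded by a power of the excess larger than one. The error cannot be removed: in a group of step~$2$ we construct minimizers with arbitrarily small excess whose boundaries are not graphs. In arbitrary step, approximation with every Lipschitz constant holds exactly when entire sets with constant normal are half-spaces.
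\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

The regularity theory of minimal boundaries begins with the \emph{Lipschitz approximation}: if the normal of a minimizer is close in $L^2$ to a fixed direction, then the boundary agrees with a Lipschitz graph outside a set controlled by the \emph{excess}. In a Carnot group, the relevant graphs are the \emph{intrinsic Lipschitz graphs}~\cite{FS16}.

Monti~\cite{M14} proved such a result in the Heisenberg groups $\mathbb H^n$, with a large Lipschitz constant when $n=1$. For $n\ge2$, Monti and Stefani~\cite{MS17} refined it by means of the height estimate of~\cite{MV15}. In particular, if $\exc$ is the excess, they obtained a Lipschitz constant of order $\exc^\alpha$ with an error of order $\exc^{1-2\alpha}$.

Pinamonti, Stefani and Verzellesi~\cite{PSV} went beyond Heisenberg groups. They call a group of step~$2$ \emph{plentiful} if $[V,V]=V_2$ for every hyperplane $V$ of the first layer. In these groups they prove that, for $L\in(0,1)$, the boundary of an almost minimizer with $\exc\le\eps(L)$ agrees with a graph of Lipschitz constant $cL$ up to a set of measure $C(L)\,\exc$. Their proof rests on the fact that a boundary with locally constant normal is locally flat. This fails in every other group of step~$2$, see~\cite{LNPV}, for instance in $\mathbb H^1\times\R^j$ and in the free groups.

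\subsection{Main results}

Our first result removes the assumptions on the group, on the set and on the size of the excess. The notation is recalled in Section~\ref{sec:prel}; $E_\varphi$ is the intrinsic epigraph of $\varphi$ and $\mu_E$ is the perimeter measure of $E$. For $L\in(0,1)$ and $k\ge1$ we put
\begin{equation}\label{eq:ell}
\ell=\max\{\sqrt L,1/k\}\quad\text{in general},\qquad \ell=L\quad\text{if $\G$ is plentiful}.
\end{equation}

\begin{theorem}[Intrinsic Lipschitz truncation]\label{thm:A}
Let $\G$ be a Carnot group of step~$2$. There are $R,C\ge1$, depending on $\G$ only, with the following property. Let $\nu$ be a horizontal direction, $L\in(0,1)$ and $k\ge1$. For every set $E$ of finite perimeter in $C_{Rk}$ there is $\varphi\colon\W\to[-1,1]$ such that
\[
\ilip(\varphi)\le\ell,\qquad\|\nabla^\varphi\varphi\|_{L^\infty(D_1)}\le L,
\]
\begin{equation}\label{eq:A}
|D\one_E-D\one_{E_\varphi}|(C_1)\le\frac CL\int_{C_{Rk}\cap\{|\nu_E-\nu|>L/C\}}|\nu_E-\nu|\di\mu_E\le\frac{C^2}{L^2}\int_{C_{Rk}}|\nu_E-\nu|^2\di\mu_E,
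\end{equation}
\[
\int_{D_1\cap\{|\varphi|<1\}}|\nabla^\varphi\varphi|^2\di\leb\le C\int_{C_{Rk}}|\nu_E-\nu|^2\di\mu_E.
\]
\end{theorem}

Taking $L=\ell^2$ and $k=1/\ell$ gives any prescribed Lipschitz constant. The factor $L^{-2}$ is optimal, and so is the order of $\ell$ in every non-plentiful group (Remark~\ref{rem:sharp}). In plentiful groups, Theorem~\ref{thm:A} also yields a height estimate, a question left open in~\cite{PSV} (Corollary~\ref{cor:height}).

For almost minimizers the error is of higher order than the excess, as in Almgren's approximation of minimizing currents~\cite{A00,DS14}.

\begin{theorem}[Superlinear approximation]\label{thm:B}
Let $\G$ be a Carnot group of step~$2$. There are $R,N,\gamma>0$, depending on $\G$ only, such that for all $k\ge1$ and $r_0\in(0,+\infty]$ there is $c>0$ with the following property. Let $L\in(0,1)$ and $\eps=cL^N$. Let $E$ be a $(\Lambda,r_0)$-minimizer in $C_{Rk}$ with $\Lambda r_0\le1$, $0\in\partial E$ and $\exc:=\exc(E,0,Rk,\nu)\le\eps$. Set
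\[
M=C_1\cap\partial E,\qquad M_0=\Big\{q\in M:\sup_{0<r<16}\exc(E,q,r,\nu)\le\eps\Big\}.
\]
Then there is $\varphi\colon\W\to\R$ such that, with $\Gamma=\gr(\varphi;D_1)$,
\[
\sup_\W|\varphi|\le\ell,\qquad\ilip(\varphi)\le\ell,\qquad\|\nabla^\varphi\varphi\|_{L^\infty(D_1)}\le L,\qquad M_0\subset\Gamma,
\]
\[
\shaus(M\sd\Gamma)\le\exc^{1+\gamma},\qquad\bigg|\int_{D_1}|\nabla^\varphi\varphi|^2\di\leb-2\,\exc(E,0,1,\nu)\bigg|\le\exc^{1+\gamma}.
\]
\end{theorem}

For a plentiful group and $k=1$, this contains all the conclusions of the main theorem of~\cite{PSV}, with a structural outer radius in place of $324$ and with $\exc^{1+\gamma}$ in place of $C(L)\,\exc$. One may also let $L$ be a power of the excess, by choosing $L=(\exc/c)^{1/N}$.

The best conceivable statement would be $M=\Gamma$ for small excess, as in $\R^n$. In step~$2$ this is false, and no estimate better than a power of the excess holds in general.

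\begin{theorem}[Small excess does not give a graph]\label{thm:C}
There are a Carnot group of step~$2$ and a horizontal direction $\nu$ with the following property. For every small $\eps>0$ there is a perimeter minimizer $E$ in $C_2$, with $0\in\partial E$ and $\exc(E,0,1,\nu)\le\eps$, whose boundary is not an intrinsic graph over $\W$ in any neighborhood of~$0$. Moreover,
\[
\shaus\big((C_\eps\cap\partial E)\setminus\gr(\varphi;\W)\big)\ge\eps^{5Q}\qquad\text{for every }\varphi\colon\W\to\R.
\]
\end{theorem}

Finally, we determine how far the approximation extends in higher step.

\begin{theorem}[Arbitrary step]\label{thm:D}
Let $\G$ be any Carnot group and let $\nu$ be a horizontal direction. The following are equivalent.
\begin{enumerate}
\item[(i)] Every set with constant normal $\nu$ in the whole of $\G$ is, up to a null set, empty, equal to $\G$, or a vertical half-space.
\item[(ii)] For every $\ell\in(0,1)$ there are $R,C\ge1$ such that every set $E$ of finite perimeter in $C_R$ admits $\varphi\colon\W\to\R$ with $\ilip(\varphi)\le\ell$ and $|D\one_E-D\one_{E_\varphi}|(C_1)\le C\,\exc(E,0,R,\nu)$.
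\end{enumerate}
\end{theorem}

The groups in which (i) holds for every $\nu$ are the \emph{semigenerated} groups of Le Donne and Moisala~\cite{LM21}, see also~\cite{BL21}. We do not determine the best $\gamma$ in Theorem~\ref{thm:B}, nor the list of groups of step~$2$ in which examples like that of Theorem~\ref{thm:C} exist.

Our proofs use no compactness argument for minimizers. We truncate $E$ with a maximal function, as in~\cite{AF84}, taken over boxes whose shape depends on both the slope and the scale. The link between controlled normals, monotonicity along horizontal paths and cone conditions comes from~\cite{MV12,BL21,DLMV}. Anisotropic balls and comparisons along paths of increasing height also appear in Verzellesi's recent blow-up theorem~\cite{V26}. For Theorem~\ref{thm:B} we use the truncated set as a competitor, in the spirit of~\cite{L93}, and then fill the hole. The example in Theorem~\ref{thm:C} is modeled on the Simons cone~\cite{BDG69} and uses sub-calibrations as in~\cite{DP09}.

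\subsection{Organization of the paper}

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:cones} introduces the cones and the boxes. Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:trunc}, \ref{sec:min}, \ref{sec:ex} and~\ref{sec:higher}, respectively.

\section{Preliminaries}\label{sec:prel}

We refer to~\cite{FSS03,S16} for the background. Unless otherwise stated, $C$ and $c$ are \emph{structural} positive constants: they depend on $\G$ only, and not on $\nu$, $L$ or $k$.

\subsection{Carnot groups of step 2}

Until Section~\ref{sec:higher}, the group is $\G=V_1\oplus V_2$ in exponential coordinates, with
\[
(x,t)(\xi,\tau)=\big(x+\xi,\,t+\tau+\tfrac12[x,\xi]\big),\qquad\delta_r(x,t)=(rx,r^2t).
\]
Its topological and homogeneous dimensions are $n$ and $Q$, and $|E|$ is the Lebesgue measure of $E$. We scale the Euclidean norm of $V_2$ so that $|[x,\xi]|\le|x||\xi|$. Then $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$ defines a left-invariant distance, with balls $B_r(p)=pB_r$ and spherical Hausdorff measure $\shaus$.

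Fix a unit vector $\nu\in V_1$ and write $x=x_1\nu+x'=(x_1,x')$, with $x'\in\nu^\perp$. The homomorphism $x_1$ is the \emph{height}. We set $\W=\{x_1=0\}$ and $\pi_\W(p)=p\exp(-x_1(p)\nu)$. Disks and cylinders are
\[
D_r=\W\cap B_r,\qquad C_r=\{w\exp(s\nu):w\in D_r,\ |s|<r\},\qquad C_r(p)=pC_r,
\]
and $B_{r/2}\subset C_r\subset B_{2r}$. For $v\in V_1$, the associated left-invariant field is $X_v$.

\subsection{Sets of finite perimeter and excess}

If $E$ has finite perimeter, the horizontal gradient of $\one_E$ is a measure $D\one_E=\nu_E\mu_E$, with $\mu_E\ge0$ and $|\nu_E|=1$. We write $\partial E$ for the set of points near which neither $E$ nor its complement is null. We put
\[
\tau_E=|\nu_E-\nu|,\qquad\ee_E=\tfrac12\tau_E^2\mu_E=\mu_E-X_\nu\one_E,\qquad\exc(E,p,r,\nu)=r^{1-Q}\,\ee_E(C_r(p)).
\]
Since $\mu_{E\cup F}+\mu_{E\cap F}\le\mu_E+\mu_F$ as measures, we also have
\begin{equation}\label{eq:submod}
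\ee_{E\cup F}+\ee_{E\cap F}\le\ee_E+\ee_F.
\end{equation}
The flow of $X_v$ consists of right translations and preserves volume. Integration along its lines gives
\begin{equation}\label{eq:line}
\int_O\big(\one_E(w)-\one_E(w\exp(sv))\big)^+\di w\le s\,(X_v\one_E)^-(\Omega)
\end{equation}
whenever $E$ has finite perimeter in the open set $\Omega$ and $O\exp([0,s]v)\subset\Omega$.

\subsection{Perimeter minimizers}

A set $E$ is a \emph{$(\Lambda,r_0)$-minimizer} in $\Omega$ if
\[
\mu_E(B_r(p))\le\mu_F(B_r(p))+\Lambda|E\sd F|\qquad\text{whenever } E\sd F\Subset B_r(p)\Subset\Omega,\ r<r_0.
\]
It is a \emph{minimizer} if $\Lambda=0$ and $r_0=+\infty$. We use only the standard density estimates, see~\cite[Sec.~2]{PSV}: if $\Lambda r_0\le1$, $p\in\partial E$, $r<r_0$ and $B_r(p)\Subset\Omega$, then
\begin{equation}\label{eq:dens}
\min\{|B_r(p)\cap E|,|B_r(p)\setminus E|\}\ge cr^Q,\qquad\mu_E(B_r(p))\ge cr^{Q-1}.
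\end{equation}

\subsection{Intrinsic graphs}

Given $\varphi\colon\W\to\R$ and $D\subset\W$, let
\[
\gr(\varphi;D)=\{w\exp(\varphi(w)\nu):w\in D\},\qquad E_\varphi=\{w\exp(s\nu):w\in\W,\ s>\varphi(w)\}.
\]
We write $\ilip(\varphi)\le\ell$ if $|x_1(q^{-1}p)|\le\ell\|\pi_\W(q^{-1}p)\|$ for all $p,q\in\gr(\varphi;\W)$. Such a function is continuous~\cite{FS16}. By~\cite[Lem.~5.2 and Th.~5.7]{D20}, its intrinsic gradient $\nabla^\varphi\varphi$ satisfies
\begin{equation}\label{eq:area}
\nu_{E_\varphi}=\frac{(1,-\nabla^\varphi\varphi)}{\sqrt{1+|\nabla^\varphi\varphi|^2}}\circ\pi_\W,\qquad(\pi_\W)_\#\,\mu_{E_\varphi}=\sqrt{1+|\nabla^\varphi\varphi|^2}\,\leb.
\end{equation}

\section{Anisotropic cones and boxes}\label{sec:cones}

\subsection{Paths and cones}

\begin{definition}[Paths and monotone sets]
Let $\lambda>0$. A \emph{$\lambda$-path} is a finite concatenation of arcs $s\mapsto p\exp(sv)$, where $s$ increases and $v=(1,v')$ with $|v'|\le1/\lambda$. A measurable set $F$ is \emph{$\lambda$-monotone} in an open set $\Omega$ if every $\lambda$-path in $\Omega$ that starts in $F$ stays in $F$.
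\end{definition}

The length of a $\lambda$-path is at most $1+1/\lambda$ times the height it gains. If $F$ is $\lambda$-monotone in $\Omega$, then $X_v\one_F\ge0$ in $\Omega$ for all $v$ as above. Hence $F$ has locally finite perimeter in $\Omega$, and there
\begin{equation}\label{eq:mono}
|\nu_F'|\le\lambda\langle\nu_F,\nu\rangle,\qquad\tau_F\le\lambda,\qquad\mu_F\le\sqrt{1+\lambda^2}\,X_\nu\one_F.
\end{equation}

Let $b\mapsto[b]$ be the linear extension of the bracket to $\bigwedge^2\nu^\perp$. We define a norm on $V_2$ by
\[
|t|_\lambda=\inf\Big\{|a|+\lambda|b|:t=[\nu,a]+[b],\ a\in\nu^\perp,\ b\in\textstyle\bigwedge^2\nu^\perp\Big\}.
\]
Then $|t|_{\lambda'}\le|t|_\lambda\le(\lambda/\lambda')|t|_{\lambda'}$ for $\lambda'\le\lambda$, and
\begin{equation}\label{eq:norms}
c\min\{1,\lambda\}|t|\le|t|_\lambda\le C\max\{1,\lambda\}|t|,\qquad|t|_\lambda\le C\lambda|t|\ \text{ if $\G$ is plentiful}.
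\end{equation}
For the last bound, note that $b\mapsto[b]$ is then onto for every $\nu$, uniformly by compactness of the sphere. Moreover,
\begin{equation}\label{eq:bracket}
|[x,\xi]|_\lambda\le|x_1||\xi'|+|\xi_1||x'|+\lambda|x'||\xi'|.
\end{equation}
We also use the coordinate $\theta=t-\frac12x_1[\nu,x']$. Along an arc of direction $(1,v')$,
\begin{equation}\label{eq:theta}
\dot\theta=-[\nu,x']+\tfrac12[x',v'].
\end{equation}
Consider the cones
\[
S_\lambda=\{(x,t):x_1>0,\ |x'|\le x_1/\lambda,\ |t|_\lambda\le x_1^2/\lambda\}.
\]

\begin{lemma}[Reachable points]\label{lem:cone}
Every $\lambda$-path from $0$ stays in $S_\lambda\cup\{0\}$. There is a structural $\kappa\ge1$ such that every point of $S_\lambda$ is the endpoint of a $(\lambda/\kappa)$-path from $0$.
\end{lemma}

\begin{proof}
Along a $\lambda$-path from $0$ we have $|x'|\le x_1/\lambda$. Since $\dot t=\frac12[x,v]$, \eqref{eq:bracket} gives $|\dot t|_\lambda\le\frac32x_1/\lambda$. The first claim follows.

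Let $(x,t)\in S_\lambda$ and $H=x_1$. We can write $\theta=[\nu,a]+[b]$ with $|a|\le2H^2/\lambda$ and $|b|\le2H^2/\lambda^2$. By~\eqref{eq:theta}, it suffices to find a piecewise affine $y\colon[0,H]\to\nu^\perp$ with
\[
y(0)=0,\quad y(H)=x',\quad\int_0^Hy=-a,\quad\frac12\int_0^Hy\wedge\dot y=b,\quad|\dot y|\le\kappa/\lambda.
\]
Passing to $(\lambda/H)\,y(H\,\cdot)$, we may assume $H=\lambda=1$. On $[0,\frac13]$, run through one rectangle based at $0$ in each coordinate plane, with signed area equal to the corresponding component of $b$. On $[\frac23,1]$, go straight from $0$ to $x'$. On $[\frac13,\frac23]$, go from $0$ to a point $y_0$ and back at constant speed. The last two pieces add no area, and the middle one adds $y_0/6$ to $\int y$. So a bounded $y_0$ gives $\int y=-a$.
\end{proof}

\begin{lemma}[Monotone sets are epigraphs]\label{lem:graph}
Let $\lambda\le2$, and let $F$ be open and $\lambda$-monotone in $\G$, with $\{x_1>1\}\subset F\subset\{x_1>-1\}$. Then $F=E_\varphi$ and $\partial F=\gr(\varphi;\W)$ for some $\varphi\colon\W\to[-1,1]$ with $\ilip(\varphi)\le C\sqrt\lambda$. If $\G$ is plentiful, then $\ilip(\varphi)\le C\lambda$. Moreover, $F$ satisfies~\eqref{eq:dens} at every $p\in\partial F$, for every $r>0$.
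\end{lemma}

\begin{proof}
Each line $s\mapsto w\exp(s\nu)$ meets $F$ in an open half-line, which defines $\varphi$. Let $S$ be the interior of $S_{\kappa\lambda}$. By Lemma~\ref{lem:cone}, $FS\subset F$, and hence $\overline FS\subset F$ because $S$ is open. So, if $p\in\overline F\setminus F$, then $pS\subset F$ and $pS^{-1}\cap F=\emptyset$. This gives $\partial F=\overline F\setminus F=\gr(\varphi;\W)$. Since $S$ contains the interior of $S_{2\kappa}$, it also gives the volume bounds in~\eqref{eq:dens}. The perimeter bound follows by the relative isoperimetric inequality.

Let $p,q\in\partial F$ and $g=q^{-1}p=(x,t)$. Neither $g$ nor $g^{-1}=-g$ lies in $S$. If $|x_1|>\ell\|\pi_\W(g)\|$, then $|x'|<|x_1|/\ell$ and $|t|<(\ell^{-2}+\ell^{-1})x_1^2$. By~\eqref{eq:norms}, this forces $g\in S\cup S^{-1}$ when $\ell=C\sqrt\lambda$ with $C$ large, or when $\ell=C\lambda$ in the plentiful case.
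\end{proof}

\subsection{Boxes}

Fix $L\in(0,1]$ and $k\ge1$. For $h\in(0,1]$ let $r(h)=\min\{h/L,k\}\ge h$ and
\[
K_h=\{(x,t):|x_1|<h,\ |x'|<r(h),\ |t|_L<h\,r(h),\ |t|<k^2\},\qquad\sigma K_h=\delta_\sigma(K_h).
\]
These boxes are open, convex and symmetric, and they increase with $h$. Capping their width at $k$ is what keeps the outer radius in Theorem~\ref{thm:A} independent of $L$. From~\eqref{eq:norms} and~\eqref{eq:bracket} we get
\begin{equation}\label{eq:box}
(\sigma K_h)(\sigma'K_h)\subset(\sigma+\sigma')K_h,\qquad K_h\subset2K_{h'}\ \text{ if } h\le2h',\qquad B_{ch}\subset K_h\subset B_{Cr(h)}.
\end{equation}
Thus the gauge $g\mapsto\inf\{\sigma:g\in\sigma K_h\}$ is subadditive. It is at most $|v|/h$ at $\exp(v)$, for $v\in V_1$, so its horizontal gradient is bounded by $1/h$.

\begin{lemma}[Paths in boxes]\label{lem:path}
For each $\sigma\ge1$ there are $\sigma'\ge\sigma$ and $c'\in(0,1)$, depending on $\sigma$ and $\G$ only, such that every $g\in\sigma K_h$ with $x_1(g)\ge h$ is the endpoint of a $c'L$-path from $0$ contained in $\sigma'K_h$.
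\end{lemma}

\begin{proof}
Let $r=r(h)$, $J=\lceil h/(Lr)\rceil$ and $h_0=h/J\in[Lr/2,Lr]$. The point $g_0=g/J$ satisfies $g_0^J=g$. Its height $H$ lies in $[h_0,\sigma h_0]$, and its other coordinates satisfy
\[
|x'|\le\sigma r\le2\sigma H/L,\qquad|t|_L\le\sigma^2h_0r\le2\sigma^2H^2/L.
\]
Hence $g_0\in S_{L/(2\sigma^2)}$, and $g_0$ is the endpoint of a $c'L$-path with $c'=1/(2\sigma^2\kappa)$. By the first part of Lemma~\ref{lem:cone} and~\eqref{eq:norms}, along this path
\[
x_1\le\sigma h_0,\qquad|x'|\le\sigma r/c',\qquad|t|_L\le(\sigma/c')^2h_0r,\qquad|t|\le C(\sigma/c')^2r^2.
\]
So the path lies in $(C\sigma/c')K_h$. Repeat it $J$ times. The intermediate points $g_0^j=(j/J)g$ lie in $\sigma K_h$ by convexity, and~\eqref{eq:box} concludes the proof.
\end{proof}

\subsection{The extension region}

We set
\[
\rho(H)=\min\{H/L,\,4k+k^2H\},\qquad L'=\max\{L,k^{-2}\}.
\]
If $\G$ is plentiful, we set instead $\rho(H)=H/L$ and $L'=L$. In both cases we define
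\[
A=\{x_1>0,\ |x'|<\tfrac12\rho(x_1),\ |\theta|_L<x_1\rho(x_1)\}.
\]

\begin{lemma}[Properties of $A$]\label{lem:A}
The set $A$ is open and $0\in\overline A$. It is $2L'$-monotone in $\G$ and $2L$-monotone in $\{|x'|<2\}$. There is a structural $\sigma_0$ such that each $g\in A\cap C_1^{-1}C_1$ lies in $\sigma_0K_h$, where $h=x_1(g)/12$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $\rho'\ge1/L'$, the inequality $|x'|<\frac12\rho(x_1)$ is preserved along $2L'$-paths. In $\{|x'|<2\}$ it reduces to $|x'|<x_1/(2L)$, which is preserved along $2L$-paths. In either case, \eqref{eq:theta} gives
\[
|\dot\theta|_L\le|x'|\big(1+\tfrac12L|v'|\big)\le\tfrac54|x'|<\rho(x_1)\le\big(x_1\rho(x_1)\big)',
\]
so the last inequality defining $A$ is preserved too.

Now let $g\in A\cap C_1^{-1}C_1\subset B_4$ and $H=x_1(g)<2$. Then $|x'|\le\min\{H/L,2\}\le Cr(h)$ and $|t|,|\theta|\le C$. It remains to prove $|\theta|_L\le CHr(h)$. Since $|\theta|_L\le H^2/L$, it suffices to show $|\theta|_L\le CkH$. In the plentiful case, $|\theta|_L\le\min\{H^2/L,CL\}\le CH$. In general, if $kH\le1$ then $\rho(H)\le5k$, while if $kH\ge1$ then $|\theta|_L\le C\le CkH$.
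\end{proof}

\section{Intrinsic Lipschitz truncation}\label{sec:trunc}

\subsection{The construction}

Given $E$, $L$ and a constant $c_0$, we consider the measure
\[
\beta=L^{-1}\tau_E\one_{\{\tau_E>c_0L\}}\,\mu_E\le c_0^{-1}L^{-2}\tau_E^2\,\mu_E.
\]

\begin{proposition}[Monotone truncation]\label{prop:trunc}
There are structural $\sigma_1,R_1\ge1$ and $c_0\in(0,1)$ with the following property. Let $L\in(0,1]$, $k\ge1$, and let $E$ have finite perimeter in $C_{R_1k}$. Then there are an open set $F$, with $\{x_1>1\}\subset F\subset\{x_1>-1\}$, and countably many $p_j\in C_1$, $h_j\in(0,1]$ such that, writing $U_j^i=p_j(i\sigma_1K_{h_j})$ and $a_j=|K_{h_j}|/h_j$:
\begin{enumerate}
\item[(i)] $F$ is $2L'$-monotone in $\G$ and $2L$-monotone in $\{|x'|<1\}$;
\item[(ii)] the sets $U_j^1$ are disjoint, $U_j^5\subset C_{R_1k}$ and $a_j\le C\beta(U_j^1)$;
\item[(iii)] $(E\sd F)\cap C_1\subset\bigcup_jU_j^3$ up to a null set.
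\end{enumerate}
\end{proposition}

\begin{proof}
Fix a structural $\sigma\ge\sigma_0+10$ with $B_h\subset\sigma K_h$ for all $h$. Let $\sigma'$ and $c'$ be given by Lemma~\ref{lem:path} for $2\sigma$. Put $\sigma_1=\sigma+\sigma'$ and $c_0=c'/2$. Choose $R_1$ so that $C_1(5\sigma_1K_1)\subset C_{R_1k}$.

\step{Step 1: a one-sided Poincar\'e inequality}
Let $p\in C_1$ and $h\in(0,1]$. Let $Z\subset E$ and $Z'\subset\G\setminus E$ be measurable subsets of $p(\sigma K_h)$ such that $x_1(z')\ge x_1(z)+h$ for all $z\in Z$, $z'\in Z'$. We claim that
\begin{equation}\label{eq:poin}
|Z|\,|Z'|\le Ch|K_h|\,\beta\big(p(\sigma_1K_h)\big).
\end{equation}
If $v=(1,v')$ and $|v'|\le1/(c'L)$, then $\langle\nu_E,v\rangle\ge1-\tau_E/(c_0L)$. Hence $(X_v\one_E)^-\le\beta/c_0$. Let $g\in2\sigma K_h$ with $x_1(g)\ge h$. Apply~\eqref{eq:line} to each arc of the path given by Lemma~\ref{lem:path}, whose total duration is $x_1(g)<2\sigma h$. We obtain
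\[
\int_{p(\sigma K_h)}\big(\one_E(w)-\one_E(wg)\big)^+\di w\le Ch\,\beta\big(p(\sigma_1K_h)\big).
\]
Since $|Z||Z'|=\iint\one_Z(w)\one_{Z'}(wg)\di w\di g$, integration over these $g$ gives~\eqref{eq:poin}.

\step{Step 2: good points}
Let $\delta>0$ be a small structural constant. Call $p\in C_1$ \emph{good} if
\begin{equation}\label{eq:good}
\beta\big(p(\sigma_1K_h)\big)\le\delta|K_h|/h\qquad\text{for all }h\in(0,1].
\end{equation}
Put $T_h^\pm(p)=p\exp(\pm4h\nu)K_h$. Let $P^+$ be the set of good points $p$ such that $E$ fills at least half of $T_h^+(p)$ for all small $h$. Let $P^-$ be the set of good points $p$ such that $\G\setminus E$ fills at least half of $T_h^-(p)$ for all small $h$. By~\eqref{eq:box} and the Lebesgue density theorem, almost every good point of $E$ is in $P^+$, and almost every good point of $\G\setminus E$ is in $P^-$.

These filling properties in fact hold for all $h\in(0,1]$. Indeed, let $p$ be good, $2h\le1$ and $|E\cap T_h^+(p)|\ge|K_h|/2$. The sets $T_h^+(p)$ and $T_{2h}^+(p)$ lie in $p(10K_h)$, at heights in $(3h,5h)$ and $(6h,10h)$ above $p$. So \eqref{eq:poin} and~\eqref{eq:good} give
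\[
|T_{2h}^+(p)\setminus E|\le C\delta|K_h|\le|K_{2h}|/2,
\]
and we can iterate. The argument for $P^-$ is symmetric.

\step{Step 3: definition of $F$}
We claim that $q\notin pA$ whenever $p\in P^+$ and $q\in P^-$. Otherwise, let $h=x_1(p^{-1}q)/12$. By Lemma~\ref{lem:A}, the sets $T_h^+(p)$ and $T_h^-(q)$ lie in $p(\sigma K_h)$. Their heights above $p$ are in $(3h,5h)$ and $(7h,9h)$. Step~2 and~\eqref{eq:poin} give $|K_h|^2/4\le C\delta|K_h|^2$, which is false for small $\delta$.

We now define
\[
F=\{x_1>1\}\cup\bigcup_{p\in P^+}pA.
\]
Property (i) follows from Lemma~\ref{lem:A}. Moreover,
\begin{equation}\label{eq:PF}
P^+\subset\overline F,\qquad P^-\cap F=\emptyset.
\end{equation}
By Lemma~\ref{lem:graph}, $\overline F\setminus F$ is a graph and hence is null. So $E$ and $F$ agree at almost every good point.

\step{Step 4: covering argument}
For each $p\in C_1$ that is not good, choose $h_p$ violating~\eqref{eq:good}. Vitali's selection gives a countable disjoint subfamily $U_j^1$ of the boxes $p(\sigma_1K_{h_p})$ such that each of these boxes meets some $U_j^1$ with $h_p\le2h_j$. Then $p\in U_j^3$ by~\eqref{eq:box}. This proves (ii) and (iii).
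\end{proof}

\subsection{Estimate of the error}

We keep the notation of Proposition~\ref{prop:trunc} and put $U=\bigcup_jU_j^4$.

\begin{lemma}[Error estimates]\label{lem:err}
The following hold.
\begin{enumerate}
\item[(i)] Let $E'$ have finite perimeter in an open set $\Omega\subset C_1$, with $(E\sd E')\cap\Omega\subset E\sd F$ up to a null set. Then $D\one_E=D\one_{E'}$ on $\Omega\setminus U$.
\item[(ii)] If $F'$ is $2$-monotone in $U_j^5$, then $\mu_{F'}(U_j^4)\le Ca_j$.
\item[(iii)] $\mu_E(U)+\mu_F(U)+|(E\sd F)\cap C_1|\le C\beta(C_{R_1k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=3,4$, the gauge of $K_{h_j}$ provides Lipschitz cut-off functions $\eta_j^i$ with values in $[0,1]$, equal to $1$ on $U_j^i$, supported in $U_j^{i+1}$, and with $\int|\nabla\eta_j^i|\le Ca_j$. Here $\nabla$ is the horizontal gradient. Note also that $\sum_ja_j\le C\beta(C_{R_1k})<+\infty$.

\step{Proof of (i)}
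Let $w=\one_E-\one_{E'}$ and $\Omega_J=\Omega\setminus\bigcup_{j\le J}\overline{U_j^3}$. The functions $w\max_{J<j\le J'}\eta_j^3$ converge to $w$ in $L^1(\Omega_J)$ as $J'\to\infty$. By lower semicontinuity,
\[
|Dw|(\Omega_J)\le|Dw|(\Omega_J\cap U)+C\sum_{j>J}a_j.
\]
Since $\Omega_J\setminus U=\Omega\setminus U$, letting $J\to\infty$ gives $|Dw|(\Omega\setminus U)=0$.

\step{Proof of (ii)}
By~\eqref{eq:mono}, $\mu_{F'}(U_j^4)\le\sqrt5\int\eta_j^4\di(X_\nu\one_{F'})\le\sqrt5\int|\nabla\eta_j^4|\le Ca_j$.

\step{Proof of (iii)}
The bound on $\mu_F(U)$ follows from (ii), and the bound on the volume from $|U_j^3|\le Ca_j$. For $\mu_E(U)$, observe that $\ee_E\le\frac12\mu_E+\beta$, because $\tau_E\le2$. With $\eta=\max_{j\le J}\eta_j^4$ we get
\[
\int\eta\di\mu_E=\int\eta\di(X_\nu\one_E)+\int\eta\di\ee_E\le C\sum_ja_j+\frac12\int\eta\di\mu_E+\beta(C_{R_1k}).
\]
Absorb the middle term and let $J\to\infty$.
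\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:trunc} with parameters $L/\kappa_1$ and $\kappa_1k$, where $\kappa_1\ge2$ is a large structural constant. By Lemma~\ref{lem:graph}, $F=E_\varphi$ with
\begin{equation}\label{eq:l8}
\ilip(\varphi)\le\ell/8.
\end{equation}
By~\eqref{eq:mono} and~\eqref{eq:area}, $|\nabla^\varphi\varphi|\le L$ on $D_1$. Lemma~\ref{lem:err} gives
\[
|D\one_E-D\one_F|(C_1)\le\mu_E(U)+\mu_F(U)\le C\beta(C_{R_1\kappa_1k}),
\]
which is~\eqref{eq:A}. Finally, by~\eqref{eq:area} and Lemma~\ref{lem:err},
\[
c\int_{D_1\cap\{|\varphi|<1\}}|\nabla^\varphi\varphi|^2\di\leb\le\ee_F(C_1)\le\ee_E(C_1\setminus U)+L^2\mu_F(U)\le C\ee_E(C_{R_1\kappa_1k}).\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $k=1$ and let $E$ be a vertical half-space of slope $2L$ with $0\in\partial E$. Its excess is of order $L^2$. Normals agree up to sign almost everywhere on the intersection of two reduced boundaries~\cite{AS10}, so a graph of slope at most $L$ meets $\partial E$ in a negligible set. The left-hand side of~\eqref{eq:A} is therefore at least $c$, and $L^{-2}$ is optimal.

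If $\G$ is not plentiful, choose $\nu$ and a linear form $\omega\ne0$ on $V_2$ that vanishes on $[\nu^\perp,\nu^\perp]$. For small $c$, the sets
\[
\{x_1>(c/k)\,\omega(\theta)\}\qquad\text{and}\qquad\big\{x_1|x_1|>cL\,\omega\big(t+\tfrac12x_1[\nu,x']\big)\big\}
\]
have $\tau_E=0$ and $\tau_E\le L/C$ in $C_{Rk}$, respectively. The first inequality in~\eqref{eq:A} then forces $E_\varphi=E$ in $C_1$. Restricting to $x'=0$, we see that the Lipschitz constants are at least of order $1/k$ and $\sqrt L$. So $\ell$ has the optimal order.
\end{remark}

\section{Approximation of almost minimizers}\label{sec:min}

\subsection{Height estimate}

The next bound is of the type proved in~\cite{MV15} for $\mathbb H^n$, $n\ge2$, where the exponent is $1/(2Q-2)$.

\begin{corollary}[Height estimate]\label{cor:height}
Let $\G$ be plentiful and let $R$ be as in Theorem~\ref{thm:A}. If $E$ is a $(1,1)$-minimizer in $C_R$ and $0\in\partial E$, then $|x_1|\le C\,\exc(E,0,R,\nu)^{1/(Q+1)}$ on $C_{1/2}\cap\partial E$.
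\end{corollary}

\begin{proof}
We may assume that the excess is small. Take any small $L$ with $L^{Q+1}>\exc(E,0,R,\nu)$. Theorem~\ref{thm:A} with $k=1$ gives $\mu_E(C_1\setminus\gr(\varphi;\W))\le CL^{Q-1}$. By~\eqref{eq:dens}, every point of $C_{1/2}\cap\partial E$, including $0$, is within distance $CL$ of the graph. Since $\ilip(\varphi)\le L$, we get $|x_1|\le CL$ at all these points.
\end{proof}

\subsection{Decay of the tilt}

\begin{proposition}[Decay of the tilt]\label{prop:tilt}
There are structural $\gamma_0,\eps_0\in(0,1)$ with the following property. If $0<\eps\le\eps_0$ and $E$ is a $(1,1)$-minimizer in $C_{R_1}$ with $\ee_E(C_{R_1})\le\eps$, then
\[
\ee_E\big(B_{1/4}\cap\{\tau_E>\eps^{\gamma_0}\}\big)\le\eps^{1+\gamma_0}.
\]
\end{proposition}

\begin{proof}
Let $N_0=3Q+3$ and let $L_*$ be a small structural constant. We first prove that, if $\eps^{1/N_0}\le L\le L_*$ and $\frac14\le s\le\frac12-L$, then
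\begin{equation}\label{eq:rev}
\ee_E\big(B_s\cap\{\tau_E>2L\}\big)\le CL\int_{B_{s+L}\cap\{\tau_E>c_0L\}}\tau_E\di\mu_E=CL^2\beta(B_{s+L}).
\end{equation}
Apply Proposition~\ref{prop:trunc} with this $L$ and $k=1$. Since $\beta(C_{R_1})\le C\eps/L^2$, we have
\begin{equation}\label{eq:small}
\sum_ja_j+|(E\sd F)\cap C_1|\le CL^{3Q+1}.
\end{equation}
As $a_j\ge ch_j^{Q-1}$, it follows that $h_j\le L^3$. By~\eqref{eq:box}, each $U_j^5$ has diameter at most $CL^2<L/2$.

\step{Step 1: a competitor}
Let $\lambda=\kappa_2L\le1$, where $\kappa_2\ge2$ is a structural constant chosen below. Let $A^+$ be the set of endpoints of the $\lambda$-paths in $B_{s+L}$ that start in $B_s\cap F$. Let $A^-$ be the set of starting points of the $\lambda$-paths in $B_{s+L}$ that end in $B_s\setminus\overline F$. Constant paths are allowed.

The sets $A^\pm$ are open, with $A^+\subset F$ and $A^-\cap F=\emptyset$. The sets $F$, $A^+$ and $A'=B_{s+L}\setminus A^-$ are $\lambda$-monotone in $B_{s+L}$. Put
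\[
E'=(E\cup A^+)\setminus A^-.
\]
Then $E\sd E'\subset E\sd F$, and $E'=F$ almost everywhere in $B_s$. We claim that $E\sd E'\subset B_{s+L/4}$ up to a null set.

Let $q\in A^+\setminus B_{s+L/4}$ and $H=L^3$. A path that defines $q$ has length at least $L/4$, so it gains height at least $\lambda L/8\ge H$. Hence $q=pg$, with $p\in F\cap B_{1/2}$, $g\in S_\lambda$ and $x_1(g)=H$. By~\eqref{eq:norms} and~\eqref{eq:bracket},
\[
gB_{H/2}\cup B_{H/2}\,g\subset S_{\lambda/\kappa_3}
\]
for a structural $\kappa_3\ge1$ that does not depend on $\kappa_2$. We choose $\kappa_2=2\kappa\kappa_3$. By Lemma~\ref{lem:cone}, every point of $B_{H/2}(q)$ is then reached from $p$ by a $2L$-path. This path has length at most $3L^2$, so it stays in $B_1$. Therefore $B_{H/2}(q)\subset F$.

If $B_{H/4}(q)\setminus E$ were not null, then either $E$ would be null in $B_{H/4}(q)$ or this ball would meet $\partial E$. In both cases $|B_{H/2}(q)\setminus E|\ge cL^{3Q}$ by~\eqref{eq:dens}, against~\eqref{eq:small}. So $A^+\setminus B_{s+L/4}\subset E$ up to a null set. Reversing the paths and exchanging $E$ with its complement, we find in the same way that $E\cap A^-\setminus B_{s+L/4}$ is null. The claim follows.

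\step{Step 2: proof of~\eqref{eq:rev}}
Let $\Omega=B_{s+L/2}$ and let $I$ be the set of $j$ such that $U_j^4$ meets $\Omega$. For these indices $U_j^5\subset B_{s+L}$, and hence $\sum_{j\in I}a_j\le C\beta(B_{s+L})$. By Step~1, the measures $X_\nu\one_E$ and $X_\nu\one_{E'}$ give the same mass to $\Omega$. Minimality and Lemma~\ref{lem:err}(i) therefore yield
\[
\ee_E(U\cap\Omega)\le\ee_{E'}(U\cap\Omega)+|E\sd E'|.
\]
We have $\ee_{E'}=\ee_F$ in $B_s$. In $\Omega\setminus B_s$ we use $\ee_{E'}\le\ee_E+\ee_{A^+}+\ee_{A'}$, which follows from~\eqref{eq:submod}. Canceling $\ee_E(U\cap\Omega\setminus B_s)$, and using~\eqref{eq:mono} and Lemma~\ref{lem:err}(ii), we get
\[
\ee_E(U\cap B_s)\le(\ee_F+\ee_{A^+}+\ee_{A'})(U\cap\Omega)+C\sum_{j\in I}h_ja_j\le CL^2\sum_{j\in I}a_j.
\]
On $B_s\setminus U$ we have $D\one_E=D\one_F$, and so $\tau_E\le2L$ there. This proves~\eqref{eq:rev}.

\step{Step 3: hole filling}
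Let $f(L,s)=\ee_E(B_s\cap\{\tau_E>L\})$. Split the integral in~\eqref{eq:rev} at the level $\tau_E=mL$, where $m\ge2$ is a large structural constant. For a structural $b\ge1$, we obtain
\[
f(mL,s)\le b\big(f(c_0L,s+L)-f(mL,s+L)\big)+\tfrac12f(mL,s+L).
\]
Since $f(mL,s+L)\ge f(mL,s)$, this gives
\[
f(mL,s)\le\vartheta f(c_0L,s+L),\qquad\vartheta=\frac b{b+1/2}<1.
\]
Let $L_i=(m/c_0)^i\eps^{1/N_0}$, and let $J$ be the largest index with $L_J\le\eps^{1/(2N_0)}$. Then $J\ge c\log(1/\eps)-1$. For $\eps_0$ small, $L_J\le L_*$ and $\sum_{i\le J}L_i\le\frac14$. Since $c_0L_i=mL_{i-1}$, we can apply the last inequality with $L=L_J,\dots,L_1$, starting from $s=\frac14$. We get
\[
f\big(m\eps^{1/(2N_0)},\tfrac14\big)\le\vartheta^J\eps\le C\eps^{1+c}.
\]
The conclusion follows for $\gamma_0$ and $\eps_0$ small.
\end{proof}

\subsection{Superlinear approximation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
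In this proof, $C$ may also depend on $k$ and $r_0$. We take $N$ large depending on $\G$, and then the constant $c$ in $\eps=cL^N$ small. Let $F=E_\varphi$, $U$ and $\beta$ be as in the proof of Theorem~\ref{thm:A}, and put $\Omega=C_{R_1\kappa_1k}$. We choose $R$ so large that $C_{R_1}(p)\subset C_{Rk}$ for every $p\in\Omega$.

\step{Step 1: size of $\beta$}
Let $r_1=\min\{1,r_0\}$. Cover $\Omega$ by at most $C$ balls of radius $r_1/4$ centered in $\Omega$. After a translation and a dilation by $1/r_1$, Proposition~\ref{prop:tilt} applies in each of them, with $C\exc$ in place of $\eps$. For $\gamma_1=\gamma_0/2$ we obtain
\begin{equation}\label{eq:tilt}
\ee_E\big(\Omega\cap\{\tau_E>\exc^{\gamma_1}\}\big)\le\exc^{1+\gamma_1}.
\end{equation}
This is trivial if $\exc=0$. If $N\ge4/\gamma_1$, then $\exc^{\gamma_1}\le c_0L/\kappa_1$, and
\begin{equation}\label{eq:beta}
\beta(\Omega)\le CL^{-2}\exc^{1+\gamma_1}\le C\exc^{1+\gamma_1/2}.
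\end{equation}

\step{Step 2: height of the graph}
If $|\varphi(0)|>\ell/8$, the cone property in the proof of Lemma~\ref{lem:graph} shows that $B_{\ell/C}$ lies in $F$ or in its complement. Then $|(E\sd F)\cap C_1|\ge L^Q/C$ by~\eqref{eq:dens}. This contradicts Lemma~\ref{lem:err}(iii) and~\eqref{eq:beta} if $N\ge Q$. So $|\varphi(0)|\le\ell/8$.

For $w\in D_1$ we have $\|\exp(-\varphi(0)\nu)\,w\exp(\varphi(0)\nu)\|\le2$. By~\eqref{eq:l8}, $|\varphi|<\ell/2$ on $D_1$, and in particular $\Gamma=C_1\cap\partial F$. We truncate $\varphi$ at the levels $\pm\ell/2$. This changes nothing over $D_1$. It also preserves the monotonicity of the epigraph in $\G$, and hence~\eqref{eq:l8}.

\step{Step 3: the error and the energy}
Both $E$ and $F$ satisfy the perimeter bound in~\eqref{eq:dens}. By a covering argument, $\shaus\le C\mu_E$ on $M$ and $\shaus\le C\mu_F$ on $\Gamma$. Since $\mu_F$ vanishes on $M\setminus\Gamma$ and $\mu_E$ vanishes on $\Gamma\setminus M$,
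\[
\shaus(M\sd\Gamma)\le C|D\one_E-D\one_F|(C_1)\le C\beta(\Omega).
\]
Also $|\ee_E(C_1)-\ee_F(C_1)|\le2|D\one_E-D\one_F|(C_1)\le C\beta(\Omega)$. By~\eqref{eq:area}, Taylor's formula and Lemma~\ref{lem:err},
\[
\bigg|\int_{D_1}|\nabla^\varphi\varphi|^2\di\leb-2\ee_F(C_1)\bigg|\le C\int_{C_1}\tau_F^4\di\mu_F\le C\int_{C_1}\tau_E^4\di\mu_E+C\beta(\Omega).
\]
The last integral is at most $C\exc^{1+\gamma_1}$ by~\eqref{eq:tilt}. In view of~\eqref{eq:beta}, both estimates of the theorem hold with $\gamma=\gamma_1/4$.

\step{Step 4: proof of $M_0\subset\Gamma$}
Let $q\in M_0$. Use the definition of $M_0$ at small radii and $\exc\le\eps$ at the others. By~\eqref{eq:box},
\[
\beta\big(q(\sigma_1K_h)\big)\le CL^{-2}\eps\,(h/L)^{Q-1}\qquad\text{for all }h\in(0,1].
\]
Since $h^Q\le C|K_h|$, the point $q$ is good if $N\ge Q+1$. For small $h$, apply~\eqref{eq:poin} with $Z=E\cap B_h(q)$ and $Z'=T_h^+(q)\setminus E$. By~\eqref{eq:dens},
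\[
|Z'|\le C\eps L^{-Q-1}|K_h|\le|K_h|/2.
\]
So $q\in P^+$, and symmetrically $q\in P^-$. By~\eqref{eq:PF}, $q\in\overline F\setminus F$, that is, $q\in\Gamma$.
\end{proof}

\section{A minimizer with small excess that is not a graph}\label{sec:ex}

Let $d$ be a large integer. Let $\G$ be the group of step~$2$ with orthonormal horizontal basis $X,Y_1,\dots,Y_d,Z_1,\dots,Z_{d+3}$ whose only non-trivial brackets are $[X,Y_j]=T_j$, for $j=1,\dots,d$. We take $\nu=X$. In this section we write points as $w\exp(xX)$, with $x\in\R$ and $w=(y,z,t)\in\W$. Then
\[
X=\partial_x,\qquad Y_j=\partial_{y_j}+x\,\partial_{t_j},\qquad Z_i=\partial_{z_i}.
\]
The symbols $\nabla$ and $\diver$ denote the horizontal gradient and divergence.

\subsection{Barriers}

On the half-space $\mathcal H=\{x>0\}$, we put
\[
a=|t|^2/x^2,\qquad b=|z|^2,\qquad\sigma=a+b+x^2,\qquad u_0=a-b+\tfrac37x^2.
\]
We consider the functions $u=u_0-g$, where $g$ belongs to one of three families depending on a real parameter $\alpha$:
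\[
\text{(I)}\ \ g=\alpha x^6\sigma,\ \alpha\ge0;\qquad\text{(II)}\ \ g=\frac\alpha{x^6\sigma},\ \alpha\le0;\qquad\text{(III)}\ \ g=\frac{x^4/7+\alpha x^6}\sigma,\ \alpha\ge0.
\]

\begin{lemma}[Curvature of the barriers]\label{lem:bar}
If $d$ is large enough, then at every zero of $u$ in $\mathcal H$ we have $\nabla u\ne0$. At these points, $\diver(\nabla u/|\nabla u|)$ is negative in cases {\rm(I)} and {\rm(II)} and positive in case {\rm(III)}.
\end{lemma}

\begin{proof}
All constants in this proof are absolute; in particular, they do not depend on $d$ or $\alpha$. On functions of $(x,a,b)$ we have $X=\partial_x-(2a/x)\partial_a$ and
\[
|\nabla u|^2=(Xu)^2+S,\qquad S=4au_a^2+4bu_b^2.
\]
We work at a point where $g=u_0$, so that $|g|\le\sigma-\frac47x^2$. Let $g_\sigma$ be the derivative of $g$ in $\sigma$ at fixed $x$. It equals $|g|/\sigma$ in cases (I) and (II), and $-|g|/\sigma$ in case (III).

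\step{Step 1: the gradient}
We claim that
\begin{equation}\label{eq:grad}
|\nabla u|\ge c\,\sigma/x.
\end{equation}
Since $|xX\sigma|=|2x^2-2a|\le2\sigma$, in all three cases $xXg\ge4|g|-\frac27x^2$. Hence
\[
-xXu\ge2a+4|g|-\tfrac87x^2.
\]
Also $\sigma=2a-g+\frac{10}7x^2$, so $-xXu\ge\sigma-\frac{18}7x^2$. This proves~\eqref{eq:grad} if $\sigma\ge6x^2$. Suppose now that $\sigma\le6x^2$. If $b\le x^2/14$, then $g\ge\frac5{14}x^2$ and $-xXu\ge\frac27x^2$. If $b\ge x^2/14$, we use $|u_b|=|1+g_\sigma|\ge1-|g|/\sigma\ge\frac2{21}$, which gives $S\ge cx^2$. So~\eqref{eq:grad} holds in all cases.

\step{Step 2: the curvature}
The sub-Laplacian of $u$ is $X^2u+2du_a+4au_{aa}+2(d+3)u_b+4bu_{bb}$. Therefore
\[
|\nabla u|^3\diver\frac{\nabla u}{|\nabla u|}=2d(u_a+u_b)|\nabla u|^2+\mathcal Lu,
\]
where the operator
\[
\mathcal Lu=(6u_b+4au_{aa}+4bu_{bb})|\nabla u|^2+SX^2u-\tfrac12Xu\,XS-2(au_a\partial_a+bu_b\partial_b)|\nabla u|^2
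\]
does not depend on $d$. From $Xu_0=-2a/x+\frac67x$, $X^2u_0=6a/x^2+\frac67$ and $S=4(a+b)$ for $u_0$, we compute
\begin{align*}
\mathcal Lu_0&=\frac{24a(b-a)}{x^2}+\frac{16}7a-\frac{88}7b-\frac{216}{49}x^2\\
&=-\frac{480}{49}x^2-\Big(\frac{24a}{x^2}-\frac{88}7\Big)u_0.
\end{align*}
The coefficient $\frac37$ in $u_0$ was chosen to obtain the last identity.

Consider the normalized derivatives $x^i\sigma^{j+l-1}\partial_x^i\partial_a^j\partial_b^l$, for $1\le i+j+l\le2$. Those of $u_0$ are $O(1)$, and those of $g$ are $O(|g|/\sigma)$, where $|g|/\sigma\le1$. Since $a,b,x^2\le\sigma$, the operator $\mathcal L$ is a cubic form in these derivatives with coefficients $O(\sigma^2/x^2)$. Hence $\mathcal Lu=\mathcal Lu_0+O(|g|\sigma/x^2)$. As $u_a+u_b=-2g_\sigma$ and $u_0=g$, we conclude that
\[
|\nabla u|^3\diver\frac{\nabla u}{|\nabla u|}=-4d\,g_\sigma|\nabla u|^2-\frac{480}{49}x^2+O\big(|g|\sigma/x^2\big).
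\]
By~\eqref{eq:grad}, the first term has modulus at least $cd|g|\sigma/x^2$. In cases (I) and (II) it is non-positive, and the sum is negative for large $d$. In case (III) it is positive and $|g|\sigma/x^2\ge x^2/7$, so it dominates both other terms for large $d$.
\end{proof}

\subsection{Construction of the minimizer}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $d$ as in Lemma~\ref{lem:bar}. Let $T\ge1$ be large and $O=C_{3T}$. Define
\[
E_-=\mathcal H\cap\{u_0<x^6\sigma\},\qquad E_+=\mathcal H\cap\{\sigma u_0<x^4/7+\alpha_0x^6\},
\]
with $\alpha_0\ge1$ to be chosen. Since $u_0<\sigma$, we have $\{x\ge1\}\subset E_-$. On $E_-\cap\{x\le\frac12\}$ we have $a\le2b$. It follows that $\sigma\le CT^4$ on $E_-\cap O$. So we can choose $\alpha_0=CT^8$ such that $E_-\cap O\subset E_+$.

The sets $E_\pm$ are semialgebraic, and hence have locally finite Euclidean perimeter. The function $a$ is bounded on $E_\pm\cap O$, so $\partial E_\pm\cap O$ meets $\{x=0\}$ only where $t=0$. Therefore
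\begin{equation}\label{eq:thin}
\mu_{E_\pm}(O\cap\{x\le0\})=0,\qquad|E_-\cap O\cap\{x<\delta\}|=O(\delta^{d+1})\quad\text{as }\delta\to0^+.
\end{equation}

\step{Step 1: a Plateau problem}
By the direct method, some set $E$ minimizes $\mu_E(O)$ among the sets that agree with $E_-$ outside $C_{2T}$. It is a minimizer in $C_{2T}$. The field $X$ calibrates $\mathcal H$, so $\mu_{\mathcal H}(O)\le\mu_{E\cup\mathcal H}(O)$, and hence $\mu_{E\cap\mathcal H}(O)\le\mu_E(O)$. We may thus assume $E\subset\mathcal H$. We now prove that, up to null sets,
\begin{equation}\label{eq:trap}
E_-\subset E\subset E_+\qquad\text{in }O.
\end{equation}
Let $\zeta=\zeta(x)$ be smooth and non-decreasing, with $\zeta=0$ for $x\le\delta$, $\zeta=1$ for $x\ge2\delta$, and $\zeta'\le2/\delta$.

\step{Step 2: the lower barrier}
The zero sets in the families (I) and (II) foliate $\mathcal H$, and the two families share the leaf $\{u_0=0\}$. Their normals $\nabla u/|\nabla u|$ form a locally Lipschitz horizontal unit field $N_-$ on $\mathcal H$. By Lemma~\ref{lem:bar}, $\diver N_-<0$ almost everywhere. Moreover, $N_-=-\nu_{E_-}$ on $\mathcal H\cap\partial E_-$. The divergence theorem gives
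\[
\int_{E_-\setminus E}\diver(\zeta N_-)\ge\int_O\zeta\di\mu_{E_-}-\mu_{E\cap E_-}(O).
\]
Let $\delta\to0^+$ and use~\eqref{eq:thin}, submodularity and minimality:
\[
\int_{E_-\setminus E}\diver N_-\ge\mu_{E_-}(O)-\mu_{E\cap E_-}(O)\ge\mu_{E\cup E_-}(O)-\mu_E(O)\ge0.
\]
Hence $E_-\setminus E$ is null.

\step{Step 3: the upper barrier}
The zero sets in the family (III) foliate a neighborhood of $\mathcal H\setminus E_+$ in $\mathcal H$. Cutting off their normals in the parameter $\alpha$, we get a smooth horizontal field $N_+$ on $\mathcal H$ with $|N_+|\le1$, with $\diver N_+>0$ on $\mathcal H\setminus E_+$, and with $N_+=-\nu_{E_+}$ on $\mathcal H\cap\partial E_+$.

The field $\zeta N_+-(1-\zeta)X$ has length at most $1$. Its divergence is $\zeta\diver N_++\zeta'(1+\langle N_+,X\rangle)\ge\zeta\diver N_+$. Therefore
\[
\int_{O\cap E\setminus E_+}\zeta\diver N_+\le\mu_{E\cup E_+}(O)-\mu_{E_+}(O)+2\mu_{E_+}(O\cap\{x\le2\delta\}).
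\]
The last term tends to $0$ with $\delta$ by~\eqref{eq:thin}. Also
\[
\mu_{E\cup E_+}(O)-\mu_{E_+}(O)\le\mu_E(O)-\mu_{E\cap E_+}(O)\le0,
\]
since $E\cap E_+$ agrees with $E_-$ in $O\setminus C_{2T}$. So $O\cap E\setminus E_+$ is null, and~\eqref{eq:trap} is proved. In particular $0\in\partial E$, because $E_-$ is open and contains the points with $t=0$ and $0<x<|z|$.

\step{Step 4: lines that cross the boundary twice}
Let $0<\rho\le\rho_0=(7\alpha_0)^{-1/2}$ and
\[
W_\rho=\{(y,z,t)\in\W:|y|<\rho/2,\ \rho/10<|z|<\rho/5,\ |t|<\rho^2/200\}.
\]
Follow the $X$-line through $w\in W_\rho$. For $x<0$ it lies outside $\overline{\mathcal H}$. At $x=\rho/10$ we have $a<x^2/4$ and $b>x^2$, so $u_0<0$ and the point lies in $E_-$. At $x=\rho$ we have
\[
u_0>\big(\tfrac37-\tfrac1{25}\big)\rho^2>\tfrac27\rho^2\ge\frac{x^4/7+\alpha_0x^6}\sigma,
\]
so the point lies outside $\overline{E_+}$. By~\eqref{eq:trap}, the line meets $C_\rho\cap\partial E$ at least twice. As $\rho$ is arbitrary, $\partial E$ is not a graph in any neighborhood of $0$.

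For any $\varphi$, the projection of $(C_1\cap\partial E)\setminus\gr(\varphi;\W)$ contains $W_{\rho_0}$. Left translations induce measure-preserving maps of $\W$, so every ball of radius $r$ projects onto a set of measure $Cr^{Q-1}$. Hence
\begin{equation}\label{eq:lower}
\shaus\big((C_1\cap\partial E)\setminus\gr(\varphi;\W)\big)\ge c\rho_0^{Q-1}\ge cT^{-4(Q-1)}.
\end{equation}

\step{Step 5: the excess}
The set $E_T=\delta_{1/T}(E)$ is a minimizer in $C_2$, and $\{x>1/T\}\subset E_T\subset\mathcal H$. Take a cut-off function $\eta\in C_c^1(C_2)$ equal to $1$ on $C_1$. The superlevel sets of $\eta\one_{\mathcal H}+(1-\eta)\one_{E_T}$ are competitors in the rescaled Plateau problem. The coarea formula gives the first of the two inequalities
\[
\int\eta\di\mu_{E_T}\le\int\eta\di\mu_{\mathcal H}+\frac CT,\qquad\int\eta\di(X\one_{E_T})\ge\int\eta\di\mu_{\mathcal H}-\frac CT,
\]
and the second is an integration by parts. Subtracting, we find $\exc(E_T,0,1,\nu)\le C/T$. Choose $T=C/\eps$. After rescaling, the set in~\eqref{eq:lower} lies in $C_\eps$ and has measure at least $c\eps^{5(Q-1)}$. This is at least $\eps^{5Q}$ for small $\eps$.
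\end{proof}

\begin{remark}[Other directions]
By submodularity, the Plateau problem in Step~1 has a largest solution $E\subset\mathcal H$. It is invariant under $O(d)\times O(d+3)$, acting on $(y,t)$ and on $z$. Near $0$, this set is not an intrinsic epigraph in \emph{any} horizontal direction $v$. Otherwise $X_v\one_E$ would be non-negative and non-zero near $0$. If $\langle v,X\rangle\ne0$, averaging over the rotations shows that $X\one_E$ has a sign, against Step~4. If $\langle v,X\rangle=0$, a rotation maps $v$ to $-v$, and so $X_v\one_E=0$.
\end{remark}

\section{Carnot groups of arbitrary step}\label{sec:higher}

In this section $\G$ is any Carnot group and $\|\cdot\|$ is the Carnot--Carath\'eodory distance from $0$. The height $x_1$, the cylinders, the graphs and the paths are defined as before. A vertical half-space with normal $\nu$ is a set $\{x_1>s\}$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
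We prove the two implications separately.

\step{Proof of (ii)$\Rightarrow$(i)}
Let $E$ have constant normal $\nu$, and let $p,q\in\partial E$. After a dilation, we may assume $p,q\in C_1$. For each $\ell$, (ii) gives $\varphi$ such that $\one_E-\one_{E_\varphi}$ is constant in the connected set $C_1$. The constant is $0$ because $\partial E$ meets $C_1$. Hence $p$ and $q$ lie on the graph of $\varphi$, and $|x_1(q^{-1}p)|\le\ell\|\pi_\W(q^{-1}p)\|$. Letting $\ell\to0$, we see that $x_1$ is constant on $\partial E$. This gives (i).

\step{Proof of (i)$\Rightarrow$(ii)}
We start with a semigroup argument as in~\cite{BL21,LM21}. Let $\Sigma_j$ be the interior of the set of endpoints of the $(1/j)$-paths from $0$, and let $\Sigma=\bigcup_{j\ge1}\Sigma_j$. Krener's theorem~\cite[Th.~8.1]{AS04} states that the attainable set of a bracket-generating family has interior points arbitrarily close to the initial point. So $0\in\overline{\Sigma_1}$.

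The open set $\Sigma\subset\{x_1>0\}$ is invariant under dilations and is $\lambda$-monotone for every $\lambda$. By~\eqref{eq:mono} it has constant normal $\nu$, so by (i) it is dense in $\{x_1>0\}$. If $x_1(g)>0$, the open set $g\Sigma_1^{-1}$ meets $\{x_1>0\}$, and hence it meets $\Sigma$. Thus $g\in\Sigma\Sigma_1\subset\Sigma$, which proves that $\Sigma=\{x_1>0\}$.

Consequently, each compact set $\overline{B_\sigma}\cap\{x_1\ge1\}$ lies in some $\Sigma_j$, and the corresponding paths have length at most $(j+1)\sigma$. By dilation, Lemma~\ref{lem:path} holds with $L=1$ and $K_h=B_h$. These balls also satisfy~\eqref{eq:box}, with $r(h)=h$.

Given $\ell\in(0,1)$, we now take
\[
A=\{g\in\G:\|g\|<2x_1(g)/\ell\}.
\]
This set is open and $0\in\overline A$. It is a semigroup by the triangle inequality. It contains $\exp(sv)$ for $s>0$ and $v=(1,v')$ with $|v'|\le1$, so it is $1$-monotone. Each $g\in A$ lies in $\sigma_0B_h$, with $h=x_1(g)/12$ and $\sigma_0=24/\ell$. So $A$ has the properties listed in Lemma~\ref{lem:A}, with $L=L'=k=1$.

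If $F$ is open, $FA\subset F$ and $\{x_1>1\}\subset F\subset\{x_1>-1\}$, then the first paragraph of the proof of Lemma~\ref{lem:graph}, with $A$ in place of $S$, shows that $F=E_\varphi$ and $\partial F=\gr(\varphi;\W)$. For $p,q\in\partial F$, the point $g=q^{-1}p$ lies outside $A\cup A^{-1}$. Hence
\[
2|x_1(g)|/\ell\le\|g\|\le\|\pi_\W(g)\|+|x_1(g)|,
\]
and so $\ilip(\varphi)\le\ell$.

The proofs of Proposition~\ref{prop:trunc} and Lemma~\ref{lem:err} use the step-$2$ structure only through the properties just verified. They therefore apply unchanged, with constants that depend on $\G$, $\nu$ and $\ell$. We obtain $F=E_\varphi$ with $\ilip(\varphi)\le\ell$ and
\[
|D\one_E-D\one_F|(C_1)\le C\beta(C_{R_1})\le C\,\exc(E,0,R_1,\nu).\qedhere
\]
\end{proof}

\end{document}
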